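\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsfonts,amsmath,amssymb,amsthm,bm,bbm,enumerate,algpseudocode}

\newcommand{\eqdef}{:=}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\rvec}[1]{\mathbbm{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\p}{\vec{p}}
\newcommand{\q}{\vec{q}}
\newcommand{\w}{\vec{w}}
\newcommand{\Tup}{\overline{T}}
\newcommand{\Tlo}{\underline{T}}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\begin{document}

\title{Two-timescale joint power control and beamforming design in a logarithmic number of beamforming updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-timescale power minimization and max-min fair design in large-scale MIMO systems can be solved by fixed-point iterations, each of which redesigns all beamformers. These iterations may need of the order of $\Lambda\log(1/\varepsilon)$ such updates, where $\varepsilon$ is the accuracy and $\Lambda$ is a dynamic range that plays the role of the signal-to-noise ratio. We give an algorithm for power minimization whose relative error is at least squared by every update, starting from the first one. It needs $\lceil\log_2\Lambda+\log_2\ln(1/\varepsilon)\rceil$ updates, whatever the size of the network and the information constraints, and it needs no feasible starting point. No deterministic method based on such updates can save more than a factor of two in the first term, up to an additive constant. For the max-min problem, we prove that block-coordinate ascent is globally optimal, which answers a question of Miretti, Cavalcante, and Sta\'nczak, and we reach accuracy $\varepsilon$ in $O(\log^2\Lambda)+\log_2\log_2(1/\varepsilon)$ updates. The guarantees hold for the use-and-then-forget bound, and also for ergodic rates with decoder side information that the serving access points share. Without this sharing, the problem is NP-hard for a single user.
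\end{abstract}

\section{Introduction}
Cell-free and other large-scale multiple-input multiple-output (MIMO) networks cannot afford to reoptimize their transmit powers in every coherence block. A scalable alternative is to work on two timescales. The powers, and the rules that map channel state information (CSI) to beamformers, are chosen from channel statistics, and only the evaluation of these rules follows the fading. Miretti, Cavalcante, and Sta\'nczak \cite{source} showed that, under the use-and-then-forget (UatF) bound, the sum power and max-min versions of this design problem can be solved to global optimality for general information constraints. Their algorithms repeat one expensive operation, which we call a \emph{beamforming update}: given a power vector, solve the team minimum mean-square error (MMSE) problem \cite{team} of every user. The present study determines how many updates are needed.

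\subsection{Known convergence guarantees}
The algorithms in \cite{source} are fixed-point iterations in the sense of \cite{yates,nuzman}. They converge geometrically \cite{piotrowski,source}, but the ratio can approach one as the network becomes interference limited. In terms of the dynamic range $\Lambda$ defined in Section~\ref{ssec:problems}, which is measured on a linear scale, they may need of the order of $\Lambda\log(1/\varepsilon)$ updates to reach accuracy $\varepsilon$, even with two users.

Faster schemes exist for power minimization, namely the accelerated iterations in \cite{elementary} and the Newton-type method of Boche and Schubert \cite{boche}. The latter starts from a feasible point and converges superlinearly. This is an asymptotic guarantee, and we know of no earlier bound on its number of iterations that is logarithmic in $\Lambda$. For the max-min criterion, block-coordinate ascent is known to be optimal in particular settings \cite{schubert,bashar}, and its optimality for the two-timescale problem is left open in \cite{source,conference}. Finally, \cite{beyond} extends the fixed-point approach to max-min problems with ergodic rate bounds that are tighter than the UatF bound.

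\subsection{Main contribution and related approaches}
The analyses above treat the interference mapping as a generic concave or monotone mapping. We use an additional property of MMSE beamforming: one update bounds the mapping everywhere, from above by an arithmetic mean and from below by a harmonic mean \emph{with the same weights}. Solving for the fixed point of one bound, and analyzing the result with the other, gives the recursion
\[
e_{n+1}\le e_n^2
\]
for the relative error. The recursion is global and contains no constant.

Several ingredients have precedents. The two bounds are a version of the Wiener (or Voigt--Reuss) bounds on the effective conductivity of a composite \cite{milton}. The step from above is that of \cite{boche}. Global rates of one bit per Newton step are known for probabilistic polynomial systems \cite{esy} and for viscous Hamilton--Jacobi equations \cite{gomes}. Our treatment of ergodic rates writes the logarithm as an integral of MMSE-type terms, in the spirit of \cite{guo}. Our lower bound uses the resisting oracle technique of \cite{nemirovski}, with a rounding argument as in \cite{beckfiala}.

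\subsection{Summary of contributions and organization of the paper}
Section~\ref{sec:problem} states the problems, Section~\ref{sec:solution} derives the algorithms, and Section~\ref{sec:limits} shows how far they can be improved. The appendix collects the facts on concave mappings that we use. The results are as follows.
\begin{itemize}
\item Power minimization takes $\lceil\log_2\Lambda+\log_2\ln(1/\varepsilon)\rceil$ updates (Proposition~\ref{prop:power}). Every deterministic method needs at least $\frac12\log_2\Lambda+\log_2\ln(1/\varepsilon)-O(1)$ updates (Proposition~\ref{prop:lower}).
\item Block-coordinate ascent solves the max-min problem from any starting point, and its convergence is eventually quadratic (Proposition~\ref{prop:bca}). With a suitable initialization, the total cost is $O(\log^2\Lambda)+\log_2\log_2(1/\varepsilon)$ updates (Proposition~\ref{prop:maxmin}). Our lower bound for this problem has $\log\Lambda$ in place of $\log^2\Lambda$, and we do not close this gap.
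\item The same upper bounds hold for ergodic rates, with the expectation outside the logarithm, if the side information of each decoder is known to the serving units. In view of \cite{beyond}, the main novelty here is the speed. If the condition is dropped, the problem becomes NP-hard (Proposition~\ref{prop:hard}).
\end{itemize}
None of the upper bounds depends on the number of users, antennas, or access points.

\textit{Notation:} Random vectors are set in blackboard type. Inequalities, products, and quotients of vectors are taken entrywise. A power vector $\p\in\real_{++}^K$ is given an extra coordinate $p_0\eqdef1$ for the noise, which is never scaled and is not counted in norms. Sums over $j$ run from $0$ to $K$ unless stated otherwise. A positive vector $\q$ is a \emph{subsolution} of a mapping $F$ if $\q\le F(\q)$, and a \emph{supersolution} if $\q\ge F(\q)$.

\section{Problem statement}\label{sec:problem}
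We use the uplink model of \cite{source}, with $K$ single-antenna users, square integrable channel vectors $\rvec h_1,\ldots,\rvec h_K$, and unit noise power. The antennas are split among $L$ processing units, and unit $l$ observes CSI $S_l$. The joint law of the channels and the CSI is arbitrary.

\subsection{Information constraints and utilities}
A beamformer $\rvec v$ belongs to $\set V_k$ if its $l$th block is a function of $S_l$, this block is zero whenever unit $l$ does not serve user $k$, and the moments $\E\|\rvec v\|_2^2$ and $\E|\rvec h_j^\herm\rvec v|^2$, $1\le j\le K$, are finite. We denote by $\beta_k$ the mean squared norm of the part of $\rvec h_k$ that is seen by the units serving user $k$.

The decoder of user $k$ has side information $U_k$. Suppressing the index $k$, we write $\E_U$ for the conditional expectation given $U_k$, and we define
\begin{gather*}
\ell(\rvec v)\eqdef\E_U[\rvec h_k^\herm\rvec v],\qquad Q_0(\rvec w,\rvec v)\eqdef\E_U[\rvec w^\herm\rvec v],\\
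Q_j(\rvec w,\rvec v)\eqdef\E_U[\rvec w^\herm\rvec h_j\rvec h_j^\herm\rvec v]\quad(j\ne0,k),\qquad
Q_k(\rvec w,\rvec v)\eqdef\E_U[\rvec w^\herm\rvec h_k\rvec h_k^\herm\rvec v]-\overline{\ell(\rvec w)}\ell(\rvec v).
\end{gather*}
These Hermitian forms are positive semidefinite. Put $B_\p\eqdef\sum_jp_jQ_j$, and abbreviate $Q_j(\rvec v,\rvec v)$ by $Q_j(\rvec v)$, and likewise for $B_\p$. With the convention $0/0=0$, the signal-to-interference-plus-noise ratio (SINR) is
\[
\mathsf{SINR}_k(\rvec v,\p)\eqdef p_k|\ell(\rvec v)|^2/B_\p(\rvec v).
\]
We treat two utilities together:
\begin{align*}
\text{(S)}\quad&u_k(\p)\eqdef\sup_{\rvec v\in\set V_k}\mathsf{SINR}_k(\rvec v,\p),\quad\text{with $U_k$ constant};\\
\text{(R)}\quad&u_k(\p)\eqdef\sup_{\rvec v\in\set V_k}\E\big[\ln(1+\mathsf{SINR}_k(\rvec v,\p))\big].
\end{align*}
Case (S) is the UatF setting of \cite{source}. Case (R) includes the coherent ergodic rate under perfect centralized CSI, and the usual centralized bound with estimated channels \cite{demir}. It also includes distributed networks in which the serving units have only part of their CSI in common.

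\begin{assumption}\label{ass}
For every $k$, the side information $U_k$ is a function of $S_l$ for each unit $l$ serving user $k$. Moreover, there is $\rvec v\in\set V_k$ such that $\ell(\rvec v)$ is not almost surely zero.
\end{assumption}
In case (S), the first condition is void and the second is the nondegeneracy condition of \cite{source}. Assumption~\ref{ass} is in force everywhere except in Section~\ref{ssec:hard}.

\subsection{Optimization problems and their cost}\label{ssec:problems}
Given targets or weights $\gamma_k>0$ and a budget $P>0$, we consider
\begin{align}
&\underset{\p\in\real_{++}^K}{\text{minimize}}\ \|\p\|_1\quad\text{subject to}\quad(\forall k)\ u_k(\p)\ge\gamma_k,\label{eq:power}\\
&\underset{\p\in\real_{++}^K}{\text{maximize}}\ t(\p)\eqdef\min_k u_k(\p)/\gamma_k\quad\text{subject to}\quad\|\p\|_\infty\le P.\label{eq:maxmin}
\end{align}
A \emph{beamforming update} at $\p$ returns, for every $k$, the minimizer $\rvec v_k$ over $\set V_k$ of
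\begin{equation}\label{eq:mse}
\mathsf{MSE}_k(\rvec v,\p)\eqdef\E\Big[\|\rvec v\|_2^2+\sum_{j=1}^Kp_j|\rvec h_j^\herm\rvec v|^2\Big]-2\sqrt{p_k}\,\mathrm{Re}\,\E[\rvec h_k^\herm\rvec v]+1,
\end{equation}
together with $\ell(\rvec v_k)$ and $Q_0(\rvec v_k),\ldots,Q_K(\rvec v_k)$. The minimizer exists and is unique, because $\set V_k$ is a Hilbert space under the quadratic part of \eqref{eq:mse}. We will see that it attains $u_k(\p)$. Hence one update at a solution of \eqref{eq:power} or \eqref{eq:maxmin} completes a jointly optimal design. We assume that expectations are evaluated exactly.

Define $T_k(\p)\eqdef\gamma_kp_k/u_k(\p)$ and $b_k\eqdef\gamma_k/\beta_k$. The \emph{dynamic range} is
\begin{equation}\label{eq:range}
\Lambda\eqdef\max_k\frac{p_k^\star}{b_k}\quad\text{for \eqref{eq:power}},\qquad\qquad
\Lambda\eqdef\frac{P}{t_0\min_kb_k}\quad\text{for \eqref{eq:maxmin}}.
\end{equation}
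In the first formula, $\p^\star$ is the solution, so $\Lambda$ is the largest ratio of a user's signal-to-noise ratio $\beta_kp_k^\star$ to its target. In the second, $t_0\eqdef t(\p^{(0)})$ is the value of a starting point $\p^{(0)}\in(0,P]^K$, such as $P\vec1$.

\section{Problem solution}\label{sec:solution}
\subsection{Two-sided bounds from a single update}
From an update at $\p$, and with $\sigma_k\eqdef\mathsf{SINR}_k(\rvec v_k,\p)$, we form the weights
\begin{equation}\label{eq:pi}
\pi_{kj}\eqdef\frac1{u_k(\p)}\E\left[\phi(\sigma_k)\frac{p_jQ_j(\rvec v_k)}{B_\p(\rvec v_k)}\right]\quad(0\le j\le K,\ j\ne k),\qquad\pi_{kk}\eqdef1-\sum_{j\ne k}\pi_{kj}.
\end{equation}
Here $\phi(\sigma)=\sigma$ in case (S) and $\phi(\sigma)=\sigma/(1+\sigma)$ in case (R). In case (S), $\pi_{kj}$ is simply the share of source $j$ in the interference plus noise of user $k$.

\begin{proposition}\label{prop:bounds}
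Let $\p\in\real_{++}^K$. For every $k$, the beamformer $\rvec v_k$ attains $u_k(\p)$, and $b_k\le T_k(\p)<\infty$. The weights \eqref{eq:pi} are nonnegative, and $\pi_{k0}>0$. Moreover, for all $\q\in\real_{++}^K$,
\begin{equation}\label{eq:bounds}
\Tlo_{\p,k}(\q)\eqdef\frac{T_k(\p)}{\sum_j\pi_{kj}p_j/q_j}\ \le\ T_k(\q)\ \le\ T_k(\p)\sum_j\pi_{kj}\frac{q_j}{p_j}=:\Tup_{\p,k}(\q).
\end{equation}
\end{proposition}
\begin{proof}
Fix $k$ and write $\rvec v=\rvec v_k$. By Assumption~\ref{ass}, $\set V_k$ is closed under multiplication by indicators of events determined by $U_k$. The normal equations of \eqref{eq:mse} therefore hold conditionally on $U_k$: for each $\rvec w\in\set V_k$, almost surely,
\begin{equation}\label{eq:normal}
B_\p(\rvec w,\rvec v)=\alpha\,\overline{\ell(\rvec w)},\qquad\alpha\eqdef\sqrt{p_k}-p_k\ell(\rvec v).
\end{equation}
Taking $\rvec w=\rvec v$ gives $B_\p(\rvec v)+p_k|\ell(\rvec v)|^2=\sqrt{p_k}\,\overline{\ell(\rvec v)}$. Thus $\ell(\rvec v)$ is real and nonnegative, and $B_\p(\rvec v)=\alpha\ell(\rvec v)$. Where $\ell(\rvec v)>0$ we have $B_\p(\rvec v)\ge Q_0(\rvec v)>0$, and elsewhere $\alpha=\sqrt{p_k}$. Hence $\alpha>0$ and $\sigma_k=p_k\ell(\rvec v)/\alpha$.

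The Cauchy--Schwarz inequality applied to \eqref{eq:normal} gives $p_k|\ell(\rvec w)|^2\le\sigma_kB_\p(\rvec w)$. So $\rvec v$ maximizes the SINR almost surely and attains $u_k(\p)$, and $u_k(\p)>0$ by Assumption~\ref{ass}. Since $\sigma_k\le p_k|\ell(\rvec v)|^2/Q_0(\rvec v)$, Cauchy--Schwarz also gives $u_k(\p)\le\E[\sigma_k]\le\beta_kp_k$, that is, $T_k(\p)\ge b_k$.

For $r\in[0,1]$, let $Q_k^r(\rvec w,\rvec w')\eqdef Q_k(\rvec w,\rvec w')+r\overline{\ell(\rvec w)}\ell(\rvec w')$, let $Q_j^r\eqdef Q_j$ for $j\ne k$, and let $B_\p^r\eqdef\sum_jp_jQ_j^r$. We extend all forms by sesquilinearity to multiples of beamformers by functions of $U_k$. By \eqref{eq:normal}, the vector $\rvec z\eqdef\rvec v/(\alpha(1+r\sigma_k))$ satisfies
\begin{equation}\label{eq:z}
B_\p^r(\rvec w,\rvec z)=\overline{\ell(\rvec w)},\qquad g_r(\p)\eqdef B^r_\p(\rvec z)=\ell(\rvec z)=\frac{\sigma_k}{p_k(1+r\sigma_k)}.
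\end{equation}
Let $\langle\cdot\rangle$ denote evaluation at $r=0$ in case (S), and $\E\int_0^1(\cdot)\,dr$ in case (R). In both cases,
\[
G(\p)\eqdef\langle g_r(\p)\rangle=\frac{u_k(\p)}{p_k}=\frac{\gamma_k}{T_k(\p)},\qquad\qquad\pi_{kj}=\frac{p_j\langle Q_j^r(\rvec z)\rangle}{G(\p)}.
\]
For $j\ne k$, the last identity follows from $Q_j(\rvec z)=g_0(\p)(1+r\sigma_k)^{-2}Q_j(\rvec v)/B_\p(\rvec v)$ and $\int_0^1(1+r\sigma)^{-2}dr=1/(1+\sigma)$. It then holds for $j=k$ because both sides sum to one over $j$. This shows that $\pi_{kj}\ge0$, and $\pi_{k0}>0$ because $Q_0(\rvec v)>0$ wherever $\sigma_k>0$.

Now let $\rvec z'$ be the analogue of $\rvec z$ at $\q$. By \eqref{eq:z}, $B_\q^r(\rvec z,\rvec z')=g_r(\p)$ and $B_\p^r(\rvec z',\rvec z)=g_r(\q)$. Hence, for every real $\lambda$,
\begin{align*}
0&\le B_\q^r(\rvec z'-\lambda\rvec z)=g_r(\q)-2\lambda g_r(\p)+\lambda^2\sum_jq_jQ_j^r(\rvec z),\\
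0&\le\sum_jq_jQ_j^r\Big(\rvec z'-\frac{p_j}{q_j}\rvec z\Big)=-g_r(\q)+\sum_j\frac{p_j^2}{q_j}Q_j^r(\rvec z).
\end{align*}
Applying $\langle\cdot\rangle$, we obtain
\[
2\lambda-\lambda^2\sum_j\pi_{kj}\frac{q_j}{p_j}\le\frac{G(\q)}{G(\p)}\le\sum_j\pi_{kj}\frac{p_j}{q_j}.
\]
Maximizing the left side over $\lambda$ and taking reciprocals gives \eqref{eq:bounds}.
\end{proof}

Both bounds are tight at $\q=\p$. Thus $T=\inf_\p\Tup_\p$, and this formula extends $T$ to a continuous, monotone, concave mapping on $\real_+^K$ with $\Tup_\p(\vec0)\ge T(\vec0)\ge\vec b$. The facts in the appendix therefore apply to $T$ and to $\Tup_\p$. In particular, if \eqref{eq:power} is feasible, its solution is the fixed point of $T$.

All our convergence proofs rest on the following inequality.

\begin{proposition}\label{prop:core}
Let $\rho\ge1$ and $d_1,\ldots,d_K\in(0,1]$. Let $s_0=1$ and $s_1,\ldots,s_K>0$ satisfy $\rho d_ks_k\le\sum_j\pi_{kj}s_j$ for $1\le k\le K$. Put
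\[
\kappa\eqdef\max_{0\le j\le K}s_j,\qquad c\eqdef\rho\kappa,\qquad x_j\eqdef\frac{2c-s_j}{2c-1}>0 .
\]
Then $x_0=1$ and, for $1\le k\le K$,
\begin{equation}\label{eq:core}
d_k\sum_j\pi_{kj}x_j\le\frac{2c-\rho s_k}{2c-1},\qquad\qquad\frac1{s_kx_k}\ge1-\Big(1-\frac1c\Big)^2.
\end{equation}
\end{proposition}
\begin{proof}
The weights sum to one, so $(2c-1)d_k\sum_j\pi_{kj}x_j\le d_k(2c-\rho d_ks_k)$. The right side is nondecreasing in $d_k\in[0,1]$ because $\rho s_k\le c$, which gives the first claim. The second follows from $s_k(2c-s_k)\le c^2$.
\end{proof}

\subsection{Power minimization}
Given $\vec d\in(0,1]^K$, consider the linear system
\begin{equation}\label{eq:linear}
y_k=d_k\sum_j\pi_{kj}y_j\quad(1\le k\le K),\qquad y_0=1.
\end{equation}
The matrix $\vec A\eqdef(d_k\pi_{kj})_{k,j\ge1}$ has row sums less than one, so $(\vec I-\vec A)^{-1}$ exists and is nonnegative. Hence \eqref{eq:linear} has a unique solution $\vec y$. It is positive, and it lies below every vector that satisfies \eqref{eq:linear} with ``$\ge$'' in place of the first ``$=$''. In particular, $\vec y\le\vec1$.

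Algorithm 1 moves to the fixed point of the lower bound $\Tlo_\p$. The vector $\vec b$ is always an admissible input.

\begin{center}
\begin{tabular}{|c|}\hline
\textbf{Algorithm 1} (power minimization)\\\hline
\begin{minipage}{0.7\linewidth}\smallskip
\begin{algorithmic}[1]
\Require a subsolution $\p$ of $T$
\Loop
\State perform a beamforming update at $\p$, and compute \eqref{eq:pi}
\State solve \eqref{eq:linear} with $\vec d=\p/T(\p)$, and set $\p\gets\p/\vec y$
\EndLoop
\end{algorithmic}\smallskip
\end{minipage}\\\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:power}
Let $\p^{(n)}$ be the vector produced by Algorithm 1 after $n$ updates.
\begin{enumerate}[(i)]
\item The vectors $\p^{(n)}$ form a nondecreasing sequence of subsolutions. For every subsolution $\q$, the errors $e_n\eqdef\max\{0,\,1-\min_kp_k^{(n)}/q_k\}$ satisfy $e_{n+1}\le e_n^2$.
\item If $\p^{(0)}=\vec b$ and \eqref{eq:power} is feasible, then
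\[
\big(1-(1-1/\Lambda)^{2^n}\big)\,\p^\star\le\p^{(n)}\le\p^\star .
\]
In particular, the relative error of every coordinate is at most $\varepsilon$ once $n\ge\log_2\Lambda+\log_2\ln(1/\varepsilon)$.
\item If $\p^{(0)}=\vec b$ and \eqref{eq:power} is infeasible, then for every $P\ge\min_kb_k$ we have $\|\p^{(n)}\|_\infty>P$ once $2^n\ge2P/\min_kb_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\p$ be a subsolution, so that $\vec d\le\vec1$, and let $\p^+\eqdef\p/\vec y\ge\p$. Equation \eqref{eq:linear} says that $\p^+=\Tlo_\p(\p^+)$. By the lower bound in \eqref{eq:bounds}, $\p^+$ is again a subsolution.

Put $\vec s\eqdef\q/\p$. The upper bound in \eqref{eq:bounds} gives $q_k\le T_k(\q)\le T_k(\p)\sum_j\pi_{kj}s_j$, that is, $d_ks_k\le\sum_j\pi_{kj}s_j$. We apply Proposition~\ref{prop:core} with $\rho=1$. The first inequality in \eqref{eq:core} reads $d_k\sum_j\pi_{kj}x_j\le x_k$, so $\vec y\le\vec x$. The second then gives
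\[
\frac{p_k^+}{q_k}=\frac1{s_ky_k}\ge1-\Big(1-\frac1\kappa\Big)^2 .
\]
This is the claim, because the error at $\p$ equals $1-1/\kappa$.

(ii) Take $\q=\p^\star$ in (i), so that $e_0=1-1/\Lambda$. The upper bound follows from Fact~\ref{fact:yates}.

(iii) By Fact~\ref{fact:nuzman}, there are $\tau>0$ and $\q$ with $\q=\tau T(\q)$ and $\|\q\|_\infty=2P$. Infeasibility forces $\tau<1$, so $\q$ is a subsolution. Since $e_0\le1-\min_kb_k/(2P)$, part (i) gives $e_n\le\exp(-1)<1/2$.
\end{proof}

\begin{remark}
The iterates approach the feasible set from outside, but a rescaling makes them feasible. Put $\delta\eqdef\max_kT_k(\p^{(n)})/p_k^{(n)}-1$ and $\Lambda'\eqdef\max_kp_k^{(n)}/b_k\le\Lambda$. If $\Lambda'\delta<1$, then $\p^{(n)}/(1-\Lambda'\delta)$ is feasible by Fact~\ref{fact:scale}. In the setting of (ii), $T(\p^{(n)})\le\p^\star$ gives $\delta\le e_n/(1-e_n)$. A feasible design within a factor $1+\varepsilon$ of the optimum, with a computable certificate, thus costs $\log_2\Lambda+\log_2\ln(\Lambda/\varepsilon)+O(1)$ updates.
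\end{remark}

\begin{remark}
The same rate holds for the method of \cite{boche}, which moves from a feasible $\p$ to the fixed point $\p^+$ of $\Tup_\p$. Indeed, $\p^+=\p\,\vec y$, where $\vec y$ solves \eqref{eq:linear} with $\vec d=T(\p)/\p$, and $\p^+$ is feasible by \eqref{eq:bounds}. For $\vec s=\p/\p^\star$, the lower bound in \eqref{eq:bounds} gives $d_ks_k\le\sum_j\pi_{kj}s_j$. As above, every step at least squares the error $1-\min_kp_k^\star/p_k$.
\end{remark}

\subsection{Optimality of block-coordinate ascent}
For the rest of this section, $(t^\star,\p^\star)$ is the pair with $\p^\star=t^\star T(\p^\star)$ and $\|\p^\star\|_\infty=P$. It solves \eqref{eq:maxmin} by Fact~\ref{fact:nuzman}. We take $\Lambda$ from the second formula in \eqref{eq:range}. From $t^\star\vec b\le\p^\star\le P\vec1$ we get
\begin{equation}\label{eq:box}
t_0\le t^\star\le\Lambda t_0,\qquad\qquad P\vec1\le\Lambda t_0\vec b .
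\end{equation}
An \emph{ascent step} performs an update at $\p\in(0,P]^K$ and moves to the vector $\p^+$ defined by
\begin{equation}\label{eq:ascent}
\p^+=\tau\,\Tup_\p(\p^+),\qquad\|\p^+\|_\infty=P,\qquad\tau>0 .
\end{equation}
This affine eigenvalue problem has a closed-form solution \cite{closedform}. In case (S), we have $\Tup_{\p,k}(\q)=\gamma_kq_k/\mathsf{SINR}_k(\rvec v_k,\q)$. So \eqref{eq:ascent} is optimal max-min power control for the current beamformers, and repeating it is the block-coordinate ascent method of \cite{source,conference}.

We measure errors by
\[
\delta(\p)\eqdef\frac{t^\star}{t(\p)}-1,\qquad e(\p)\eqdef\max\Big\{0,\,1-\min_k\frac{p_k^\star}{p_k}\Big\},\qquad\Delta(\p)\eqdef e(\p)+2\Lambda\delta(\p).
\]

\begin{proposition}\label{prop:bca}
\begin{enumerate}[(i)]
\item If $\p\in(0,P]^K$ and $\Lambda\delta(\p)<1$, then $(1-\Lambda\delta(\p))\p^\star\le\p\le\p^\star/(1-e(\p))$ and $\Delta(\p^+)\le4\Delta(\p)^2$.
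\item Ascent steps started at any $\p^{(0)}\in(0,P]^K$ satisfy $\delta(\p^{(n+1)})\le\big(1-\frac1{2\Lambda^2}\big)\delta(\p^{(n)})$, and $\p^{(n)}\to\p^\star$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first analyze one step from an arbitrary $\p\in(0,P]^K$. Write $\delta,e,\Delta$ for the errors at $\p$, and put
\[
\rho\eqdef1+\delta,\qquad\vec d\eqdef t(\p)T(\p)/\p\le\vec1,\qquad\vec s\eqdef\p/\p^\star,\qquad m\eqdef\min_{1\le k\le K}s_k .
\]
The lower bound in \eqref{eq:bounds} gives $p_k^\star\ge t^\star T_k(\p)/\sum_j\pi_{kj}s_j$, that is, $\rho d_ks_k\le\sum_j\pi_{kj}s_j$. Take $\kappa$, $c$, and $\vec x$ from Proposition~\ref{prop:core}, and consider the test vector $\w\eqdef\p\,\vec x$.

This vector respects the budget. Indeed, $s(2c-s)\le1+(2c-2)s$ for all real $s$, so
\[
\w\le\frac{\p^\star+(2c-2)\p}{2c-1}\le P\vec1 .
\]
By \eqref{eq:core},
\[
\frac{t^\star\Tup_{\p,k}(\w)}{w_k}=\frac{\rho d_k\sum_j\pi_{kj}x_j}{x_k}\le\rho\,\frac{2c-\rho s_k}{2c-s_k}=1+\delta\Big(1-\frac{\rho s_k}{2c-s_k}\Big).
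\]
Consequently,
\begin{equation}\label{eq:test}
t^\star\Tup_\p(\w)\le(1+\delta')\w,\qquad\delta'\eqdef\delta\Big(1-\frac{\rho m}{2c-m}\Big)\in[0,\delta].
\end{equation}
Fact~\ref{fact:nuzman} applied to $\Tup_\p$ gives $\tau\ge t^\star/(1+\delta')$. Since $T\le\Tup_\p$, we also have $\tau\le t(\p^+)\le t^\star$. Hence $\delta(\p^+)\le\delta'$.

(i) The upper bound on $\p$ restates the definition of $e$. We have $t^\star T(\p)\le(1+\delta)\p$ and, by \eqref{eq:box}, $\p\le\Lambda t^\star T(\vec0)$. Facts~\ref{fact:yates} and~\ref{fact:scale} applied to $t^\star T$ then give $m\ge1-\Lambda\delta$, which is the lower bound.

Similarly, by \eqref{eq:test}, $\w/(1-\Lambda\delta')$ is a supersolution of $t^\star\Tup_\p$. The vector $\p^+$ is a subsolution of this mapping, so $\p^+\le\w/(1-\Lambda\delta')$. Combining this with the second inequality in \eqref{eq:core} and with $1-1/c=(e+\delta)/(1+\delta)\le e+\delta$, we find
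\begin{equation}\label{eq:erec}
e(\p^+)\le(e+\delta)^2+\Lambda\delta' .
\end{equation}
Moreover, since $\rho\ge1$ and $m\le c$,
\[
\delta'\le\delta\,\frac{2(c-m)}{2c-m}\le2\delta\Big(1-\frac mc\Big)\le2\delta(\Lambda\delta+e+\delta)\le2\delta\Delta .
\]
Thus $\Lambda\delta'\le\Delta^2$, and $\Delta(\p^+)\le(e+\delta)^2+3\Lambda\delta'\le4\Delta^2$.

(ii) The values $t(\p^{(n)})$ are nondecreasing, so $\p^{(n)}\ge t_0\vec b$. By \eqref{eq:box}, all iterates and $\p^\star$ lie in $[P/\Lambda,P]^K$. Hence $m\ge1/\Lambda$ and $\kappa\le\Lambda$ at every step, and
\[
\frac{\rho m}{2c-m}\ge\frac m{2\kappa}\ge\frac1{2\Lambda^2}.
\]
This proves the stated rate, and so $\delta(\p^{(n)})\to0$. By \eqref{eq:erec}, the number $\bar e\eqdef\limsup_ne(\p^{(n)})$ satisfies $\bar e\le\bar e^2$. Since $\bar e\le1-1/\Lambda$, it is zero. The bounds in (i) now give $\p^{(n)}\to\p^\star$.
\end{proof}

\subsection{Proposed algorithm for the max-min problem}
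The global rate in Proposition~\ref{prop:bca}(ii) depends polynomially on $\Lambda$. We avoid this dependence by using Algorithm 1 to reach the region of quadratic convergence. Put
\[
\eta\eqdef\frac1{64\Lambda},\qquad J\eqdef\big\lceil\log_2\big(2\Lambda\ln(1/\eta)\big)\big\rceil .
\]
For $t\ge t_0$, let $\vec z(t)$ be the result of $J$ iterations of Algorithm 1 for the mapping $tT$, started from the subsolution $t_0\vec b$.

\begin{center}
\begin{tabular}{|c|}\hline
\textbf{Algorithm 2} (max-min fairness)\\\hline
\begin{minipage}{0.7\linewidth}\smallskip
\begin{algorithmic}[1]
\State $(t_-,t_+)\gets(t_0,\Lambda t_0)$
\While{$t_+>(1+\eta)t_-$}
\State $t\gets\sqrt{t_-t_+}$
\State \textbf{if} $\|\vec z(t)\|_\infty>P$ \textbf{then} $t_+\gets t$ \textbf{else} $t_-\gets t$
\EndWhile
\State $\hat t\gets\max\{t_0,(1-\eta)t_-\}$ and $\p\gets\vec z(\hat t)$
\State repeat the ascent step \eqref{eq:ascent}
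\end{algorithmic}\smallskip
\end{minipage}\\\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:maxmin}
Lines 1--6 of Algorithm 2 use $O(\log^2(2\Lambda))$ updates. After $n$ further ascent steps, $\p$ is feasible and $\Delta(\p)\le\frac14\,2^{-2^n}$. In particular, $\lceil\log_2\log_2(1/\varepsilon)\rceil$ ascent steps give both $t^\star$ and $\p^\star$ to relative accuracy $\varepsilon\le1/2$.
\end{proposition}
\begin{proof}
Each pass of the loop halves $\ln(t_+/t_-)$. There are therefore $O(\log(2\Lambda))$ passes, and each costs $J=O(\log(2\Lambda))$ updates.

Let $\q\le2P\vec1$ be a subsolution of $tT$. By \eqref{eq:box}, the initial error in Proposition~\ref{prop:power}(i) is at most $1-1/(2\Lambda)$. The choice of $J$ thus ensures
\begin{equation}\label{eq:inner}
\vec z(t)\ge(1-\eta)\q .
\end{equation}
If $t\le t^\star$, then $\p^\star$ is a supersolution of $tT$, so $\vec z(t)\le\p^\star\le P\vec1$. If $(1-\eta)t>t^\star$, take $\q=\min\{2,t/t^\star\}\p^\star$. It is a subsolution because $tT(\q)\ge tT(\p^\star)\ge\q$, and \eqref{eq:inner} gives $\|\vec z(t)\|_\infty>P$. Hence the loop maintains $(1-\eta)t_-\le t^\star\le t_+$, and on exit
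\[
\frac{1-\eta}{1+\eta}\,t^\star\le\hat t\le t^\star .
\]
Let $\q$ now be the fixed point of $\hat tT$. The vector $\p$ in line 6 satisfies $(1-\eta)\q\le\p\le\q\le\p^\star$. Therefore $e(\p)=0$ and $\hat tT(\p)\le\q\le\p/(1-\eta)$. It follows that $t(\p)\ge(1-\eta)\hat t\ge(1-3\eta)t^\star$, so $\delta(\p)\le4\eta$ and $4\Delta(\p)\le1/2$. By Proposition~\ref{prop:bca}(i), every later step at least squares $4\Delta$.
\end{proof}

\section{Fundamental limits}\label{sec:limits}
\subsection{Fixed-point iterations}
Consider case (S) with two users, one antenna, and deterministic channels $h_1=h_2=1$. Then $T(\p)=(\gamma_1(1+p_2),\gamma_2(1+p_1))$.

For power minimization with $\gamma_1=\gamma_2=1-1/\Lambda$, the solution is $\Lambda\vec b$. Started at $\vec b$, the iteration $\p\gets T(\p)$ of \cite{source} has relative error exactly $(1-1/\Lambda)^{n+1}$ after $n$ updates. Proposition~\ref{prop:power} replaces the exponent $n+1$ by $2^n$, on this and every other feasible instance.

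For the max-min problem with unit weights and $\p^{(0)}=(P,P/2)$, we have $\Lambda=2(1+P)$. The normalized iteration of \cite{source} alternates which user is at full power, and it gives $1-t(\p^{(n)})/t^\star=\frac12(1-2/\Lambda)^n$. Both iterations therefore need of the order of $\Lambda\log(1/\varepsilon)$ updates.

\subsection{A lower bound for all deterministic methods}
Consider any deterministic method that knows $K$, $P$, the numbers $\gamma_k$ and $\beta_k$, and the information constraints. It learns about the channels only through beamforming updates, at power vectors that it chooses adaptively, and it may perform unlimited computation in between.

\begin{proposition}\label{prop:lower}
Fix such a method, $n\ge1$, and $\Lambda\ge4$, and put $\varepsilon_n\eqdef\exp(-10\cdot2^n/\sqrt\Lambda)$. In case (S), there are instances with deterministic channels for which the method's estimate of the optimal value after $n$ updates has relative error at least
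\begin{enumerate}[(i)]
\item $\varepsilon_n/3$, for a feasible problem \eqref{eq:power} with dynamic range at most $\Lambda$;
\item $\varepsilon_n/(6n+12)$, for a problem \eqref{eq:maxmin} with dynamic range at most $3\Lambda^3$ when $\p^{(0)}=P\vec1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We build a layered network in which each update reveals only one more layer.

\emph{Parameters.} Put $a\eqdef1-2/\Lambda$, $\theta_0\eqdef a$, $\mu_0\eqdef1$, and
\[
e_{i+1}\eqdef a\theta_i^2,\qquad\theta_{i+1}\eqdef\frac{e_{i+1}}{2-e_{i+1}},\qquad\mu_{i+1}\eqdef\Lambda\Big(1-\frac{e_{i+1}}2\Big).
\]
For $i\ge1$ we then have $\mu_i\ge1$, $\mu_i(1+\theta_i)=\Lambda$, and $\mu_i(1-\theta_i)=\Lambda(1-e_i)$. The numbers $X_i\eqdef1/(a\theta_i)\ge1$ satisfy $X_{i+1}=2X_i^2-1/a\le2X_i^2-1$. Hence $X_n\le\cosh(2^n\omega)$, where $\cosh\omega=a^{-2}$. Since $\omega^2/2\le a^{-2}-1\le12/\Lambda$, we have $\omega\le5/\sqrt\Lambda$, and so $e_{n+1}=1/(aX_n^2)\ge\varepsilon_n$.

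\emph{Network.} Layers $0,\ldots,n$ have $N$ users each, where $N\ge4(n+1)\Lambda$ is even, and layer $n+1$ has one user. Every user is served only by its own two-antenna unit, to which its channel is $(1,0)$. Layer $i\le n$ has a pattern $\bm\xi^i\in[-1,1]^N$ with zero sum, and $\bm\xi^0$ is a fixed vector of signs. The targets are $1+\theta_0\xi_j^0$ in layer $0$, one in layers $1,\ldots,n$, and $\gamma$ for the last user.

The channel from user $j$ of layer $i$ to the unit of user $k$ of layer $i+1$ is $\sqrt{(\Lambda-1)/(N\mu_i)}\,(1,\zeta_k\xi_j^i)$, where $\zeta_k\in[0,\sqrt2]$. All other cross channels vanish. Thus $T_k=\gamma_k$ in layer $0$. For $k$ in layer $i+1$, writing the beamformer as a multiple of $(1,z)$, we get
\begin{equation}\label{eq:layer}
\frac{T_k(\p)}{\gamma_k}=\min_{z\in\mathbb C}\Big\{1+|z|^2+\frac{\Lambda-1}{N\mu_i}\sum_{j\in\text{layer }i}p_j|1+z\zeta_k\xi_j^i|^2\Big\}.
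\end{equation}
We need two properties of this expression.

First, if $\bm\xi^i$ is orthogonal to the layer-$i$ part of $\p$, then the minimizer is $z=0$. In this case, nothing that the update returns for user $k$ depends on $\zeta_k$ or $\bm\xi^i$.

Second, suppose that $p_j=\mu_i(1+\theta_i\xi_j^i)$ in layer $i$, and that at most $n+1$ entries of $\bm\xi^i$ differ from $\pm1$. For $\zeta_k=0$, \eqref{eq:layer} equals $\Lambda$. For $\zeta_k=\sqrt2$, choose $z=-\theta_i/\sqrt2$ and use the identity
\[
(1+\theta\xi)(1-\theta\xi)^2=(1-\theta^2)(1-\theta\xi)+\theta^2(1-\xi^2)(1-\theta\xi).
\]
This shows that \eqref{eq:layer} is at most
\[
1+\frac{\theta_i^2}2+(\Lambda-1)\Big(1-\theta_i^2+\frac{2(n+1)\theta_i^2}N\Big)\le\Lambda-(\Lambda-2)\theta_i^2=\Lambda(1-e_{i+1}).
\]
By continuity, every value in $[\Lambda(1-e_{i+1}),\Lambda]$ is attained for some $\zeta_k$.

\emph{Adversary.} On receiving the $i$th query, $1\le i\le n$, consider the polytope of vectors in $[-1,1]^N$ that are orthogonal to $\vec1$ and to the layer-$i$ parts of the first $i$ queries. Let $\bm\xi^i$ be one of its vertices. At most $i+1$ of its entries differ from $\pm1$. Using the second property, choose $\zeta_k$ for the users of layer $i$ so that the fixed point of $T$ equals $\mu_i(1+\theta_i\xi_k^i)$ in that layer. Answer the query truthfully for layers $0,\ldots,i$, and as if $\zeta_k=0$ for all later layers. By the first property, these answers agree with all later choices.

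After $n$ queries, the parameter $\zeta_k$ of the last user is still free. We obtain two instances that give identical answers. Their fixed points differ only in the last coordinate, which is $\gamma\Lambda$ in the first instance and $\gamma\Lambda(1-e_{n+1})$ in the second. All other coordinates are at most $\Lambda$.

(i) Since $b_k=\gamma_k$, both instances have dynamic range at most $\Lambda$. For $\gamma=2(n+1)N$, the two optimal sum powers differ by at least $2e_{n+1}/3$ times the larger one. Any estimate has relative error at least $e_{n+1}/3$ on one of them.

(ii) Take $\gamma=2$ and $P=2\Lambda$. The first instance has $t^\star=1$. In the second, the fixed point of $T$ has norm at most $P/(1+e_{n+1})$. For $t\ge1$, induction over the layers shows that the fixed point of $tT$ is at most $t^{n+2}$ times that of $T$. Hence $t^\star\ge(1+e_{n+1})^{1/(n+2)}\ge1+e_{n+1}/(2n+4)$. Any estimate has relative error at least $e_{n+1}/(6n+12)$ on one of the two instances. Finally, $T_k(P\vec1)\le2(1+\Lambda P)\le6\Lambda^2$ gives $t_0\ge1/(3\Lambda)$, and $\min_kb_k=2/\Lambda$. So the dynamic range is at most $3\Lambda^3$.
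\end{proof}

By (i), accuracy $\varepsilon<1/3$ in power minimization requires
\[
n\ge\tfrac12\log_2\Lambda+\log_2\ln\frac1{3\varepsilon}-\log_210 .
\]
Up to an additive constant, Algorithm 1 is thus optimal in its dependence on $\varepsilon$, and within a factor of two in its dependence on $\Lambda$. By (ii), the max-min problem requires $\Omega(\log\Lambda+\log\log(1/\varepsilon))$ updates when $\Lambda$ is large and $\varepsilon\le1/\Lambda$. These statements concern guarantees that hold uniformly in $K$, since the hard instances have many users.

\subsection{Decoder side information that the units do not share}\label{ssec:hard}
One would like to optimize the coherent ergodic rate under arbitrary information constraints, which means dropping the first condition of Assumption~\ref{ass}. As with other team decision problems \cite{tsitsiklis}, this is intractable in general.

\begin{proposition}\label{prop:hard}
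Consider case (R) with one user, two single-antenna units, and a decoder that knows $(\rvec h_1,S_1,S_2)$, where this triple is uniformly distributed on a given list of $m$ states. For $\gamma_1=1$ and $P=1/m$, it is NP-hard to compute the optimal value $u_1(P)$ of \eqref{eq:maxmin} within an additive error of $1/(5m^2)$.
\end{proposition}
\begin{proof}
Computing the minimum size of a feedback arc set is NP-hard \cite{karp}. Subdividing every arc preserves this minimum, so the problem remains hard for bipartite digraphs. Take such a digraph with parts $V_1,V_2$ and $m$ arcs. Let $\nu$ be the largest size of an acyclic set of arcs, so that $m-\nu$ is the minimum in question.

Draw an arc uniformly, and let $S_l$ be its endpoint in $V_l$. Let $\rvec h_1$ be $(1,0)$ if the head of the arc is in $V_1$, and $(0,1)$ otherwise. A beamformer assigns a complex number to every vertex $i$, and we denote its squared modulus by $x_i$. The SINR on the arc $i\to j$ is $Px_j/(x_i+x_j)$.

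Let $Y_i$ be independent exponential variables with rates $x_i$, with $Y_i=\infty$ if $x_i=0$. Then $x_j/(x_i+x_j)$ is the probability that $Y_j<Y_i$. The arcs with $Y_j<Y_i$ always form an acyclic set, so these probabilities sum to at most $\nu$. From $\ln(1+x)\le x$ we get $u_1(P)\le P\nu/m$.

Conversely, number the vertices so that $\nu$ arcs point forward, and let $x_i=\lambda^i$ with $\lambda\to\infty$. This gives $u_1(P)\ge(\nu/m)\ln(1+P)$. For $P=1/m$, the two bounds yield $\nu-\frac12\le m^2u_1(P)\le\nu$. An estimate with the stated accuracy therefore determines $\nu$.
\end{proof}

\section{Conclusion and future directions}
The arithmetic and harmonic bounds given by one beamforming update reduce the cost of two-timescale design from linear to polylogarithmic in the dynamic range, and from logarithmic to doubly logarithmic in the inverse accuracy. For power minimization, the number of updates is $\Theta(\log\Lambda+\log\log(1/\varepsilon))$, and only the constant in front of $\log_2\Lambda$, which lies between $1/2$ and $1$, is undetermined. For the max-min problem, we have not decided whether $\log^2\Lambda$ can be replaced by $\log\Lambda$, or whether block-coordinate ascent attains a polylogarithmic bound without a special initialization. Our lower bounds do not cover randomized methods, and the effect of estimating the expectations from samples remains to be studied.

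\appendix[Facts on positive concave mappings]
Let $F:\real_+^K\to\real_{++}^K$ be continuous and concave in each output coordinate. Such a mapping is a standard interference mapping \cite{elementary}. The first two facts are known, and they are reviewed in the appendix of \cite{source}.

\begin{fact}[\cite{yates}]\label{fact:yates}
If $F$ has a supersolution, then it has exactly one fixed point. This point lies below every supersolution and above every subsolution.
\end{fact}

\begin{fact}[\cite{nuzman}]\label{fact:nuzman}
For every $P>0$, there is exactly one pair $(\tau,\q)$ with $\tau>0$, $\q=\tau F(\q)$, and $\|\q\|_\infty=P$. It satisfies $\tau=\max_{\w\in(0,P]^K}\min_kw_k/F_k(\w)$.
\end{fact}

\begin{fact}\label{fact:scale}
Suppose that $F(\w)\le(1+\delta)\w$ and $\w\le\Lambda F(\vec0)$, where $\delta\ge0$ and $\Lambda\delta<1$. Then $\w/(1-\Lambda\delta)$ is a supersolution.
\end{fact}
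\begin{proof}
Put $\lambda\eqdef1/(1-\Lambda\delta)$, so that $\lambda-1=\lambda\Lambda\delta$. Concavity gives $F(\lambda\w)\le\lambda F(\w)-(\lambda-1)F(\vec0)\le\lambda(1+\delta)\w-\lambda\delta\w=\lambda\w$.
\end{proof}

\end{document}
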